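\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[A coupling proof for partial DWBC]
{Six-vertex model with partial domain wall boundary conditions:
a coupling proof of the ferroelectric asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the asymptotic formula of Bleher and Liechty for the
ferroelectric six-vertex model with partial domain wall boundary conditions. The normalized
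partition function is the probability of an event for a Markov chain on integer partitions,
and we evaluate it by coupling the chain to its stationary version. No determinants or
orthogonal polynomials are used. The error term is exponentially small for all aspect ratios.
The constant factor is an infinite product, which corrects the value originally stated.
\end{abstract}

\maketitle

\section{Introduction}

Let $0\le m<n$ be integers, and take a rectangular lattice with $n-m$ rows and $n$ columns of
vertices. A configuration $\sg$ of the six-vertex model orients every edge so that each vertex
has two incoming and two outgoing arrows. The resulting vertex types are listed in
Table \ref{types}. We impose the {\it partial domain wall boundary conditions} (pDWBC): outgoing
arrows on the two lateral sides, incoming arrows on the bottom, and no constraint on the top.
Given weights $w_1,\dots,w_6$, the {\it partition function} is
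\begin{equation}\label{in1}
Z_{n-m,n}=\sum_{\sg}\prod_{i=1}^6 w_i^{N_i(\sg)},
\end{equation}
where $\sg$ runs over the configurations with pDWBC and $N_i(\sg)$ counts the vertices of
type~$i$.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{l|cccccc}
type & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
horizontal arrows & right & left & right & left & out & in\\
vertical arrows & up & down & down & up & in & out\\
$(l\,d;r\,u)$ & $(10;10)$ & $(01;01)$ & $(11;11)$ & $(00;00)$ & $(10;01)$ & $(01;10)$
\end{tabular}
\end{center}
\medskip
\caption{Vertex types. The last line is explained in section \ref{paths}.}
\label{types}
\end{table}

The square case $m=0$ was introduced by Korepin \cite{Korepin82}, and its ferroelectric
asymptotics were studied in \cite{BL09}. Determinantal formulae for general $m$ were found by
Foda and Wheeler \cite{FW12}, and the asymptotics for general $m$ are the subject of the paper
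\cite{BL15} of Bleher and Liechty. Our aim is a short and self-contained proof of the two main
theorems of \cite{BL15}, with a correction to the constant in the second one.

\subsection{Lattice paths and conservation laws}\label{paths}
Call an edge {\it occupied} if its arrow points right or down, and then reflect the lattice in a
vertical line. From now on we work with the reflected picture. Table \ref{types} gives the
occupation numbers $l,d,r,u\in\{0,1\}$ of the left, lower, right, and upper edges at a vertex.
Since $l+d=r+u$, the occupied edges form paths going up and to the right. The pDWBC say that one
path enters each row from the left, none enters from below, and none leaves on the right.

\begin{prop}\label{conlaws}
Every configuration with pDWBC satisfies
\begin{equation}\label{in2}
N_5-N_6=n-m,\qquad N_1-N_2-N_3+N_4=m(n-m).
\end{equation}
\end{prop}

\begin{proof}
The two left-hand sides are the sums over all vertices of $l-r$ and of $1-d-u$. In each row the
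sum of $l-r$ telescopes to $1$. The $k$th row from the bottom has $k-1$ occupied lower edges and
$k$ occupied upper edges, and $\sum_{k=1}^{n-m}(n-2k+1)=m(n-m)$.
\end{proof}

\subsection{The main result: ferroelectric asymptotics}
Throughout the paper $0<\ga<t$ are fixed. As in \cite{BL15}, the weights are
\begin{equation}\label{mr1}
\begin{gathered}
(w_1,\dots,w_6)=(ae^{-\ga},\,ae^{\ga},\,be^{-\ga},\,be^{\ga},\,c,\,c),\\
a=\sinh(t-\ga),\qquad b=\sinh(t+\ga),\qquad c=\sinh(2\ga).
\end{gathered}
\end{equation}
Put $q=e^{-4\ga}$ and
\begin{equation}\label{mr2}
Z^0_{n-m,n}=b^{n(n-m)}e^{m(n-m)\ga}e^{-(n-m)(t-\ga)},\qquad
C(m)=\prod_{k=m+1}^\infty(1-q^k).
\end{equation}

\begin{theo}\label{main}
For all $0\le m<n$,
\begin{equation}\label{mr3}
C(m)\le \frac{Z_{n-m,n}}{Z^0_{n-m,n}}\le 1.
\end{equation}
In particular, for every $\ep>0$, uniformly in $n\ep\le m<n$,
\begin{equation}\label{mr4}
Z_{n-m,n}=Z^0_{n-m,n}\big[1+\mathcal O(e^{-4\ga\ep n})\big].
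\end{equation}
\end{theo}

The second theorem says that the lower bound in \eqref{mr3} is asymptotically exact, whether or
not $m$ grows with $n$.

\begin{theo}\label{main2}
There are $K,\kappa>0$, depending only on $t$ and $\ga$, such that for all $0\le m<n$,
\begin{equation}\label{mr5}
Z_{n-m,n}=C(m)\,Z^0_{n-m,n}\,(1+\xi_{nm}),\qquad
0\le\xi_{nm}\le K\rho^m e^{-\kappa n},
\end{equation}
where $\rho=e^{-2\ga}$. In particular, for every $\ep>0$ there is $n_0$ such that
$|\xi_{nm}|\le\rho^m e^{-n^{1-\ep}}$ whenever $n\ge n_0$ and $0\le m<n$.
\end{theo}

Formula \eqref{mr4} is Theorem 1.2 of \cite{BL15}, where the hypothesis $0<\ga<t$ is misprinted
as $0<t<\ga$. The last assertion of Theorem \ref{main2} is Theorem 1.3 of \cite{BL15}, except
that the constant is given there as $1-q^{m+1}$, which is only the first factor of $C(m)$.
With that value the statement is false.

\begin{rem}
The need for a correction can be checked independently of our proof. We have
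$Z_{2,2}=c^2(a^2+b^2)$, so
\begin{equation}\label{mr6}
\lim_{t\to\infty}\frac{Z_{2,2}}{Z^0_{2,2}}=(1-q)(1-q^2)<1-q.
\end{equation}
In \cite[(3.18)]{BL15} the ratio $Z_{n,n}/Z^0_{n,n}$ is written as a product, over the degrees
$k<n$, of ratios of squared norms of monic orthogonal polynomials for two weights
$w\le w^{\rm M}$. Such polynomials minimize the norm, so each factor is at most~$1$. Hence
$Z_{n,n}/Z^0_{n,n}$ is nonincreasing in $n$, and for large $t$ it cannot tend to $1-q$. The error
lies in \cite[Proposition 9.1]{BL15}, by which the factors with $k\ge1$ would tend to $1$ as
$t\to\infty$. According to \eqref{mr6}, the factor with $k=1$ tends to $1-q^2$.
\end{rem}

\subsection{Earlier work}
The only previous approach to these theorems that we know of is that of \cite{BL15}. It
degenerates the Izergin--Korepin formula \cite{Izergin87} to a mixed Vandermonde/Hankel
determinant, passes to discrete orthogonal polynomials, compares them with the Meixner
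polynomials, and treats the constant by the Toda equation and a limit $t\to\infty$. None of these
steps is needed below. The only result we use without proof is Euler's generating function for
integer partitions.

Our tools come from the stochastic six-vertex model of Gwa and Spohn \cite{GS92}, see also
\cite{BCG16}. Stochastic weights were applied to domain wall boundary conditions by Gorin and
Liechty \cite{GL23}, and Minin and Pronko \cite{MP21} noted the probabilistic meaning of the
rational weights with pDWBC. Each of our three lemmas is known in some form. The invariance of
the blocking measure, which goes back to Liggett \cite{Liggett76} for the exclusion process, is
due to Lin \cite{Lin22}. Monotonicity is due to Aggarwal \cite[Proposition 2.6]{Aggarwal20}, and
the four point relation to Borodin and Gorin \cite{BG19}. Closest to section \ref{blocking} is
the work of Drillick and Haunschmid-Sibitz \cite{DH26}, which contains the decomposition of a row
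into exchanges and a generalization of the domination \eqref{bm5}. Measuring a monotone coupling
by exponentials of heights is a known method for bounding mixing times, see \cite{GRS20},
\cite{LL20}. Our contribution is to show that these facts determine the asymptotics of
$Z_{n-m,n}$. We describe a row of the model by random marks, and with this description each of
them has a proof of a few lines, which we include.

\subsection{Outline of the paper}
Section \ref{probform} expresses $Z_{n-m,n}/Z^0_{n-m,n}$ as a probability for a Markov chain.
Section \ref{blocking} identifies $C(m)$ as the stationary probability of the same event and
couples the chain to its stationary version. This gives Theorem \ref{main} in section
\ref{proofmain}. In section \ref{rate} we show that the coupled chains approach each other at a
geometric rate, and Theorem \ref{main2} follows in section \ref{proofmain2}.

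\section{A probabilistic formula for $Z_{n-m,n}$}\label{probform}

Introduce the stochastic weights
\begin{equation}\label{pf1}
p_1=\frac ab\,e^{-2\ga},\quad p_2=\frac ab\,e^{2\ga},\quad p_3=p_4=1,\quad
p_5=\frac cb\,e^{t-\ga},\quad p_6=\frac cb\,e^{-(t-\ga)}.
\end{equation}
They are positive, and since $b-ae^{\mp2\ga}=ce^{\pm(t-\ga)}$, they satisfy
\begin{equation}\label{pf2}
p_1+p_5=1,\qquad p_2+p_6=1,\qquad p_1=qp_2.
\end{equation}
The six ratios $w_i/(bp_i)$ are $e^{\ga},e^{-\ga},e^{-\ga},e^{\ga},e^{-(t-\ga)},e^{t-\ga}$.
Therefore Proposition \ref{conlaws} gives
\begin{equation}\label{pf3}
\frac{Z_{n-m,n}}{Z^0_{n-m,n}}=\sum_{\sg}\prod_{i=1}^6p_i^{N_i(\sg)}.
\end{equation}

We now build a Markov chain, one step of which samples one row. For $\eta:\Z\to\{0,1\}$, call a
site $x$ a {\it particle} if $\eta(x)=1$ and a {\it hole} otherwise. Let $\Om$ be the countable
set of those $\eta$ for which the number of particles in $(0,\infty)$ is finite and equals the
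number of holes in $(-\infty,0]$. The {\it height function} of $\eta\in\Om$ is
$h(x)=\sum_{y>x}\eta(y)$. We have
\begin{equation}\label{pf4}
h(x)+x=\#\{\text{holes in }(-\infty,x]\},
\end{equation}
because the two sides agree at $x=0$ and have the same increments. In particular
$h(x)\ge h_0(x):=\max(0,-x)$, which is the height function of the {\it step}
$\eta_0=\mathbf 1_{\{x\le0\}}$. The height functions of $\eta'$, $\tilde\eta$, $\eta_k$, etc.,
will be denoted $h'$, $\tilde h$, $h_k$, etc.

\medskip
{\bf One step of the chain.} Given $\eta\in\Om$, independently {\it mark} each hole with
probability $1-p_1$ and each particle with probability $1-p_2$. Almost surely, infinitely many
holes and infinitely many particles are marked. Let
\begin{equation}\label{pf5}
s(x)=\text{the value of $\eta$ at the rightmost marked site in $(-\infty,x]$},
\end{equation}
so that $s=1$ far to the left and $s=0$ far to the right. Define the new state $\eta'$ by
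\begin{equation}\label{pf6}
\big(\eta'(x-1),\,s(x)\big)=
\begin{cases}
\big(s(x-1),\,\eta(x)\big)&\text{if $x$ is marked},\\
\big(\eta(x),\,s(x-1)\big)&\text{otherwise}.
\end{cases}
\end{equation}
(The second components agree by \eqref{pf5}.) Summing $\eta'(y-1)=\eta(y)+s(y-1)-s(y)$ over
$y>x$, we find that
\begin{equation}\label{pf7}
h'(x-1)=h(x)+s(x).
\end{equation}
Thus $h'=h_0$ outside a finite set, and $\eta'\in\Om$. Let $\eta_0,\eta_1,\eta_2,\dots$ be the
Markov chain with the transitions $\eta\mapsto\eta'$, started from the step.

\begin{prop}\label{formula}
For all $0\le m<n$,
\begin{equation}\label{pf8}
\frac{Z_{n-m,n}}{Z^0_{n-m,n}}=\Prob\big(h_{n-m}(m)=0\big).
\end{equation}
\end{prop}

\begin{proof}
Draw a transition $\eta\mapsto\eta'$ as an infinite row of vertices, in which vertex $x$ has
\[
(l,d;r,u)=\big(s(x-1),\,\eta(x);\,s(x),\,\eta'(x-1)\big).
\]
Condition on $\eta$ and on the marks to the left of $x$. If $l=d$, then the vertex is forced to
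be of type 3 or 4. If $(l,d)=(1,0)$, it is of type 1 when $x$ is unmarked and of type 5 when $x$
is marked. If $(l,d)=(0,1)$, the same holds with types 2 and 6. By \eqref{pf2}, each type $i$
compatible with $(l,d)$ therefore has conditional probability $p_i$.

Stack these rows, placing vertex $x$ of the transition $\eta_{k-1}\mapsto\eta_k$ in row $k$ and
column $x+k-1$, so that the vertical edges match. By induction on $k$, all vertices in the
columns $j\le0$ are of type 3. Hence the rectangle formed by rows $1,\dots,n-m$ and columns
$1,\dots,n$ has occupied edges on its left side and empty edges on its bottom. Revealing the
vertices row by row, from left to right, we see that each configuration $\sg$ of the rectangle
with these left and bottom edges has probability $\prod_i p_i^{N_i(\sg)}$. Thus \eqref{pf3} is
the probability that the right side of the rectangle is empty. By \eqref{pf7}, the occupation
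number of the edge in row $k$ on that side is $h_k(n-k)-h_{k-1}(n-k+1)$. These numbers add up to
$h_{n-m}(m)-h_0(n)=h_{n-m}(m)$.
\end{proof}

\section{Approximation by the blocking measure}\label{blocking}

Number the particles of $\eta\in\Om$ from the right, $x_1>x_2>\cdots$, and the holes from the
left, $y_1<y_2<\cdots$. By \eqref{pf4}, there are $\la_i=x_i+i-1$ holes to the left of $x_i$.
The map $\eta\mapsto\la=(\la_1\ge\la_2\ge\cdots)$ is a bijection of $\Om$ onto the set of
integer partitions. The size $|\eta|:=\sum_i\la_i$ counts the pairs formed by a hole and a
particle to its right, and $h(m)=0$ if and only if $\la_1\le m$. Euler's generating function
reads
\begin{equation}\label{bm1}
\sum_{\eta:\,\la_1\le m}v^{|\eta|}=\prod_{k=1}^m\frac1{1-v^k}\,,\qquad
0<v<1,\quad 0\le m\le\infty.
\end{equation}
Hence the {\it blocking measure} $\pi(\eta)=C(0)\,q^{|\eta|}$ is a probability measure on $\Om$,
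and
\begin{equation}\label{bm2}
\pi\big(h(m)=0\big)=C(m).
\end{equation}

\begin{lem}\label{invariance}
If $\eta$ has distribution $\pi$, then so does $\eta'$.
\end{lem}

\begin{proof}
Let $T_x$ be the random move which exchanges the values at the sites $x-1$ and $x$ with
probability $p_1$ if they are $(1,0)$, and with probability $p_2$ if they are $(0,1)$. The first
exchange raises $|\eta|$ by one, the second is its inverse, and $p_1=qp_2$. So $T_x$ satisfies
detailed balance with respect to $\pi$, and it preserves $\pi$.

Apply $T_{-L+1},\dots,T_L$ to $\eta$ in this order. The result $\eta^{(L)}$ has distribution
$\pi$. Since the site $x$ is untouched before the move $T_x$, we may carry out this move by
exchanging exactly when $x$ is unmarked. If $L$ is so large that $\eta=1$ on $(-\infty,-L]$, then
\eqref{pf6} shows by induction that the state after $T_x$ is
\begin{equation}\label{bm3}
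\big(\dots,\eta'(x-2),\,\eta'(x-1),\,s(x),\,\eta(x+1),\,\eta(x+2),\dots\big).
\end{equation}
If in addition $(x_1,L]$ contains a marked hole, then for $x=L$ this state is $\eta'$. Thus
almost surely $\eta^{(L)}=\eta'$ for all large $L$, and the lemma follows.
\end{proof}

\begin{lem}\label{monotone}
Let $\eta,\tilde\eta\in\Om$ satisfy $h\le\tilde h$. For all $i$ and $j$, give the $i$th particles
of $\eta$ and $\tilde\eta$ the same mark, and likewise their $j$th holes. Then $h'\le\tilde h'$.
\end{lem}

\begin{proof}
We have $x_i>x$ if and only if $h(x)\ge i$, and $y_j\le x$ if and only if $h(x)+x\ge j$. So
$h\le\tilde h$ implies that $x_i\le\tilde x_i$ and $\tilde y_j\le y_j$ for all $i,j$.

By \eqref{pf7}, it suffices to show that if $h(x)=\tilde h(x)$ and $s(x)=1$, then
$\tilde s(x)=1$. As the heights agree at $x$, the half-line $(-\infty,x]$ contains the same
numbered particles and holes in both states. As $s(x)=1$, some marked particle $i$ in this
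half-line satisfies $y_j<x_i$ for every marked hole $j$ in it. But then
\begin{equation}\label{bm4}
\tilde y_j\le y_j<x_i\le\tilde x_i
\end{equation}
for every such $j$, which means that $\tilde s(x)=1$.
\end{proof}

Start a second copy $\tilde\eta_0,\tilde\eta_1,\dots$ of the chain from the distribution $\pi$,
and couple it to $\eta_0,\eta_1,\dots$ by using Lemma \ref{monotone} at each step. Since
$h_0\le\tilde h_0$, the two lemmas show that for all $k\ge0$,
\begin{equation}\label{bm5}
h_k\le\tilde h_k\quad\text{and}\quad\tilde\eta_k\text{ has distribution }\pi.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By \eqref{bm5} and \eqref{bm2}, the event $\{\tilde h_{n-m}(m)=0\}$ has probability $C(m)$ and is
contained in the event $\{h_{n-m}(m)=0\}$. Proposition \ref{formula} therefore gives
\begin{equation}\label{pr1}
\frac{Z_{n-m,n}}{Z^0_{n-m,n}}=C(m)+\Prob\big(h_{n-m}(m)=0<\tilde h_{n-m}(m)\big).
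\end{equation}
The left-hand side is a probability, so \eqref{mr3} holds. Formula \eqref{mr4} follows because
$1-C(m)\le q^{m+1}/(1-q)$. \qed

\section{Evaluation of the distance between the two chains}\label{rate}

To bound the last term in \eqref{pr1}, we use the fact that the mean of $q^{-h}$ evolves
linearly.

\begin{lem}\label{fourpoint}
Fix $\eta\in\Om$, and let $g(x)=q^{-h(x)}$ and $G(x)=\E\,q^{-h'(x)}$. Then
\begin{equation}\label{ev1}
G(x)=p_1G(x-1)+(1-p_1-p_2)\,g(x)+p_2\,g(x+1).
\end{equation}
\end{lem}

\begin{proof}
Let $l=s(x)$ and $d=\eta(x+1)$. We claim that
\begin{equation}\label{ev2}
\E\big[q^{-s(x+1)}\,\big|\,s(x)\big]=p_1q^{-l-d}+(1-p_1-p_2)\,q^{-d}+p_2.
\end{equation}
Indeed, for $(l,d)=(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, both sides are equal to
\[
1,\qquad p_1q^{-1}+1-p_1,\qquad (1-p_2)\,q^{-1}+p_2,\qquad q^{-1},
\]
respectively, where the last case uses $p_1=qp_2$. Multiply \eqref{ev2} by $g(x+1)$ and take
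expectations. This gives \eqref{ev1}, since $q^{-d}g(x+1)=g(x)$ and, by \eqref{pf7},
$g(y)\,\E\,q^{-s(y)}=G(y-1)$ for every $y$.
\end{proof}

Put $z=e^{3\ga}$, so that $1<z<q^{-1}$, and define
\begin{equation}\label{ev3}
D_k(x)=\E\big[q^{-\tilde h_k(x)}-q^{-h_k(x)}\big],\qquad S_k=\sum_{x\in\Z}z^xD_k(x).
\end{equation}
By \eqref{bm5}, the expression in the brackets is nonnegative.

\begin{prop}\label{contraction}
We have $S_0<\infty$ and $S_k=\theta^kS_0$, where
\begin{equation}\label{ev4}
\theta=\frac{1-p_1-p_2+p_2/z}{1-p_1z}\in(0,1).
\end{equation}
\end{prop}

\begin{proof}
Let $\eta\in\Om$, and suppose that $h(x)\ne h_0(x)$. Then $i=h(x)$ and $j=h(x)+x$ are both
positive. By \eqref{pf4}, there are $i$ particles lying to the right of $j$ holes, so
$i+j-1\le ij\le|\eta|$. Hence $|x|=|j-i|<|\eta|$ and
$z^xq^{-h(x)}=e^{\ga(i+3j)}\le z^{|\eta|+1}$. It follows that
\begin{equation}\label{ev5}
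S_0\le\sum_{\eta\in\Om}\pi(\eta)\,2|\eta|\,z^{|\eta|+1}
\le 2z\sum_{\eta\in\Om}|\eta|\,(qz)^{|\eta|}<\infty,
\end{equation}
because $qz<1$ and the power series \eqref{bm1} converges for all $0<v<1$.

Since $h_k\ge h_0$ and $\tilde h_k$ is distributed as $\tilde h_0$, we have
$0\le D_k(x)\le D_0(x)$. So all the $S_k$ are finite. Apply Lemma \ref{fourpoint} to
$\tilde\eta_k$ and to $\eta_k$, subtract, and take expectations:
\begin{equation}\label{ev6}
D_{k+1}(x)=p_1D_{k+1}(x-1)+(1-p_1-p_2)D_k(x)+p_2D_k(x+1).
\end{equation}
Multiplying by $z^x$ and summing over $x$, we get
$(1-p_1z)S_{k+1}=(1-p_1-p_2+p_2/z)S_k$. Finally, $p_1z<p_2<1$. So the numerator and the
denominator in \eqref{ev4} are positive, and the denominator exceeds the numerator by
$(z-1)(p_2/z-p_1)>0$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proofmain2}

The probability on the right in \eqref{pr1} is $C(m)\xi_{nm}$. On the event appearing there, the
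expression in the brackets in \eqref{ev3}, with $k=n-m$ and $x=m$, is at least $q^{-1}-1$. By
Markov's inequality and Proposition \ref{contraction},
\begin{equation}\label{pr2}
0\le C(m)\,\xi_{nm}\le\frac{D_{n-m}(m)}{q^{-1}-1}\le\frac{z^{-m}S_{n-m}}{q^{-1}-1}
=\frac{S_0}{q^{-1}-1}\,\rho^m\,e^{-\ga m}\,\theta^{\,n-m}.
\end{equation}
Since $C(m)\ge C(0)>0$, this proves \eqref{mr5} with
\begin{equation}\label{pr3}
K=\frac{S_0}{(q^{-1}-1)\,C(0)}\,,\qquad \kappa=\min(\ga,\,-\ln\theta).
\end{equation}
The last assertion of the theorem holds because $Ke^{-\kappa n}\le e^{-n^{1-\ep}}$ for all
large $n$. \qed

\end{document}
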